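\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{NotConv}[thm]{Notation and Conventions}
\newtheorem{para}[thm]{}

\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\fix}{\mathrm{Fix}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sep}{^{\mathrm{sep}}}
\newcommand{\inv}{^{-1}}
\newcommand{\mon}{\mathbb{K}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Definable Amenability in Arbitrary PAC Fields}
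\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every group definable in a PAC field is definably amenable. The field may be imperfect, and no condition is placed on its absolute Galois group. Chatzidakis and Ramsey obtained this for perfect PAC fields which are bounded or Frobenius, and asked for which perfect PAC fields it holds. We also construct birationally invariant Keisler measures on varieties over any PAC field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A definable group is \emph{definably amenable} if there is a finitely additive probability measure on its definable subsets which is invariant under left translation \cite{HPP}. Chatzidakis and Ramsey proved that all groups definable in a perfect pseudo-algebraically closed (PAC) field have this property, first when the field is $e$-free or $\omega$-free \cite{ChRa1}, and then when it is bounded or Frobenius \cite[Theorem 4.7]{ChRa2}. Their argument covers the fields elementarily equivalent to ultraproducts of perfect PAC fields whose absolute Galois groups are universal Frattini covers of finite groups \cite[Remark 4.8]{ChRa2}, and to our knowledge it has not been extended since. In this paper we remove both the hypothesis on the Galois group and the hypothesis of perfection: \emph{every group definable in a PAC field is definably amenable} (Theorem \ref{main}). The existence of birationally invariant measures on varieties \cite[Theorem 4.5]{ChRa2} extends to all PAC fields as well (Theorem \ref{varieties}).

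Here a definable group has as its universe a definable subset of a Cartesian power of the field. With this meaning, our theorem answers Question (3) at the end of \cite{ChRa2}, which asks for which perfect PAC fields all definable groups are definably amenable. The answer may be unexpected, since PAC fields obey no general tameness condition. Cherlin, van den Dries and Macintyre \cite{CDM} showed that they interpret arbitrary graphs, and Ramsey \cite{Ra} has used this coding to separate the classes SOP$_n$ among fields. It is observed in the introduction of \cite{ChRa2} that the coding produces groups which are not definably amenable. Those groups are called definable there, but they live in imaginary sorts. They show that our theorem cannot be extended to interpretable groups.

The proof in \cite{ChRa2} uses a reduction of formulas to test formulas and the description, due to Hrushovski and Pillay \cite{HrP}, of definable groups up to isogeny. The first fails in general. For the second, the closest result we know in the unbounded case is that of Bossut \cite{Bo}, which concerns $\omega$-free PAC fields of characteristic zero. We use neither.

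Our proof has two main ingredients. The first is a measure on the sections of $\gal(F)\to\gal(K)$, for $F$ a regular extension of the PAC field $K$. As in Jarden and Kiehne \cite{JK} and in \cite{ChRa1}, it comes from lifting the generators of a free group at random. We write $\gal(K)$ as a retract of a free group and let the measure take values in a non-archimedean field. Every nonempty set of finite level then has positive measure, so that we can condition on it. This replaces the Markov chain which \cite{ChRa2} adapts from Johnson \cite{Jo}. The second ingredient is a field, commensurable with the field generated by a generic element $a$ of the group, which does not change when $a$ is translated. Its role is that of the step in Hrushovski's group configuration theorem which replaces algebraic by definable closure, and it is reminiscent of Schlichting's theorem \cite{Sch}. The two are combined by a double counting argument. We work first in finite degree of imperfection, and reach the general case by an ultralimit.

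\section{Preliminaries}

\begin{NotConv}
Fields are structures in the language of rings, and definable means definable with parameters. We write $F\sep$ for the separable closure of $F$ and $\gal(F)$ for $\gal(F\sep/F)$. Homomorphisms of profinite groups are continuous. Degrees of imperfection lie in $\mathbb N\cup\{\infty\}$. A field is \emph{PAC} if each absolutely irreducible variety over it has a rational point.
\end{NotConv}

\begin{fact}\label{pac}
\begin{enumerate}
\item The absolute Galois group of a PAC field is projective: any homomorphism from it to a profinite group $B$ lifts along any epimorphism $B'\to B$ of profinite groups \cite[Theorem 11.6.2, Lemma 22.3.2]{FJ}.
\item The PAC fields form an elementary class, closed under algebraic extensions \cite[Proposition 11.3.2, Corollary 11.2.5]{FJ}.
\item Let $M$ and $M'$ be PAC fields of the same degree of imperfection, separable over a common subfield $A$. If there is an isomorphism $\gal(M)\to\gal(M')$ commuting with the restrictions to $A\sep$, then $M\equiv_A M'$ \cite[Theorem 20.3.3]{FJ}.
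\end{enumerate}
\end{fact}

Until Section \ref{general}, we fix a PAC field $k$ which either has characteristic $0$, or has characteristic $p$ and a finite, possibly empty, $p$-basis $t=(t_1,\ldots,t_e)$. A \emph{model} is an elementary extension of $k$, and $\mon$ is a monster model.

\subsection*{The $\lambda$-functions}

An extension field of $k$ is \emph{admissible} if $t$ is a $p$-basis of it. On such a field, functions $\lambda_i$ are defined by
$$u=\sum_{i\in\{0,\ldots,p-1\}^e}\lambda_i(u)^p\,t^i .$$
In characteristic $0$ all extensions are admissible and there are no $\lambda$-functions. Models are admissible, and any extension of admissible fields is separable. Admissibility is preserved by separable algebraic extensions, by composita inside an admissible field, and by forming $\Frac(F_1\otimes_{F_0}F_2)$ when $F_1/F_0$ is regular.

A $k$-subalgebra $B$ of an admissible field is \emph{$\lambda$-closed} if it is closed under the $\lambda_i$. In characteristic $p$ this means that $B=B^p[t]$. Any $k$-homomorphism from such a ring to an admissible field commutes with the $\lambda_i$.

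For a tuple $a$, let $a^{(r)}$ list the results of applying at most $r$ $\lambda$-functions successively to the entries of $a$. For an admissible field $A$, put $A\{a\}=A[a^{(r)}:r\geq0]$ and $A\gen a=\Frac(A\{a\})$. These are the $\lambda$-closed ring and the admissible field generated by $a$ over $A$. We call $a'$ a \emph{specialization} of $a$ over $A$ if there is an $A$-homomorphism $A\{a\}\to A\{a'\}$ sending $a$ to $a'$. If it is injective, then $a$ and $a'$ have the same \emph{$\lambda$-type} over $A$.

\begin{para}\label{free}{\bf Free tuples}.
Let $A$ be admissible and let $v=v_0$ be a tuple of indeterminates. In characteristic $p$, write each entry of $v_j$ as $\sum_i w_i^pt^i$ with new indeterminates $w_i$, and let these make up $v_{j+1}$. In characteristic $0$ put $v_j=v$. The field $A\gen v=\bigcup_jA(v_j)$ is admissible and regular over $A$, and we call $v$ \emph{free} over $A$. Since $A\{v\}=\bigcup_jA[v_j]$, every tuple of the same length in an admissible extension of $A$ is a specialization of $v$. Moreover $A(v)$ is separably closed in $A\gen v$, because $A(v_{j+1})$ is purely inseparable over the purely transcendental extension of $A(v_j)$ generated by the $w_i$ with $i\neq0$.
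\end{para}

\begin{para}\label{present}{\bf Extending specializations}.
Let $A$ be a $k$-subalgebra of an admissible field, and let $w$ be a finite tuple which is separably algebraic over $\Frac(A)$. Choose a $k$-linear form $\ell$ such that $\omega=\ell(w)$ generates $\Frac(A)(w)$. For a suitable nonzero $d\in A$, the minimal polynomial $P$ of $\omega$ has coefficients in $A[1/d]$, we have $w=Q(\omega)$ for a tuple $Q$ of polynomials over $A[1/d]$, and, in characteristic $p$, $\omega\in A[1/d][\omega^p]$.

Suppose $A'\supseteq A$ is $\lambda$-closed and $P$ is irreducible over $\Frac(A')$. Then
$$A'[1/d][w]\simeq A'[1/d][T]/(P)$$
is free of finite rank over $A'[1/d]$. It is $\lambda$-closed, by the last condition on $d$. A $k$-homomorphism $h:A'\to\mon$ extends to it, with $w\mapsto w'$, provided that
$$h(d)\neq0,\qquad P^h(\ell(w'))=0,\qquad w'=Q^h(\ell(w')).\eqno(*)$$
These conditions involve only $w'$ and the values of $h$ at finitely many elements of $A$.
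\end{para}

\subsection*{Galois actions and types}

The lemmas of this subsection are versions of known facts about types in PAC fields; see \cite{CDM}, \cite{CP} and \cite{Ch}. We derive the forms we need from Fact \ref{pac}. Let $K$ be a model and $\Gamma=\gal(K)$.

\begin{defn}
Let $L\supseteq K\sep$ be admissible. An \emph{action} on $L$ is a homomorphism $s:\Gamma\to\aut(L)$ which extends the action on $K\sep$ and has open stabilizers. We call $(L,s)$ a \emph{$\Gamma$-field}. A \emph{$\Gamma$-model} is a model $M\succ K$ for which the restriction $\gal(M)\to\Gamma$ is an isomorphism. In that case $M\sep$ is a $\Gamma$-field.
\end{defn}

The fixed field $\fix(s)$ of a $\Gamma$-field is admissible. By Galois descent, $L\simeq\fix(s)\otimes_KK\sep$, and so $\fix(s)$ is regular over $K$.

\begin{lem}\label{embed}
Every $\Gamma$-field embeds equivariantly over $K\sep$ in $M\sep$, for some $\Gamma$-model $M$.
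\end{lem}

\begin{proof}
Let $F=\fix(s)$. By projectivity $\gal(F)\to\Gamma$ has a section, so $s$ extends to $L\sep$. Next let $V$ be an absolutely irreducible variety over $F$. In characteristic $0$ put $F_1=F(V)$. In characteristic $p$, extend $t$ to a $p$-basis $t\cup u$ of $F(V)$ and put $F_1=F(V)(u^{1/p^\infty})$. Then $F_1$ is admissible and regular over $F$, so $F_1\otimes_KK\sep$ is a $\Gamma$-field extending $L$ whose fixed field has a point of $V$. Repeating these two steps and taking unions, we reach a separably closed $\Gamma$-field whose fixed field $M$ is PAC. By Fact \ref{pac}(3), $K\prec M$.
\end{proof}

If $L$ is separably closed, Fact \ref{pac}(3) shows that the theory of $M$ with parameters in $\fix(s)$ depends only on $s$. For a formula $\varphi$ over $K$ and a tuple $a$ in $L$, we write
$$s\models\varphi(a)$$
if $s$ fixes $a$ and $M\models\varphi(a)$. This relation is preserved and reflected by embeddings of separably closed $\Gamma$-fields.

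\begin{lem}\label{ext}
\begin{enumerate}
\item Let $A$ be an admissible, relatively algebraically closed subfield of a model $M$. There are $M'\succ M$, with $\gal(M')\to\gal(M)$ an isomorphism, and an elementary embedding $j:M\to M'$ over $A$, such that $j(M)$ and $M$ are linearly disjoint over $A$.
\item For small $B\subseteq\mon$, we have $\acl(kB)=k\gen B\sep\cap\mon$.
\item Let $f$ be a $K$-definable function. The entries of $f(a)$ are roots of a nonzero polynomial over $K\gen a$ which depends only on the $\lambda$-type of $a$ over $K$. In particular, this $\lambda$-type leaves finitely many possibilities for that of $(a,f(a))$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The diagonal action makes $\Frac(M\sep\otimes_{A\sep}M\sep)$ a $\gal(M)$-field over the first factor. Let $M'$ be given by Lemma \ref{embed}, with $M$ in place of $K$, and let $j$ come from the second factor. Then $\gal(M')\to\gal(j(M))$ is an isomorphism, so $j$ is elementary by Fact \ref{pac}(3).

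(2) The right-hand side $A$ is admissible and relatively algebraically closed. Apply (1) to a model $M\supseteq A$. If $c\in\acl(A)$, then $j(c)\in M\cap j(M)=A$, so $c\in A$.

(3) This follows from (2) by compactness.
\end{proof}

\begin{lem}\label{cont}
Let $a$ be a finite tuple in an admissible regular extension of $K$, and let $\varphi$ be a formula over $K$. There is a subfield $C$ of $L=K\gen a\sep$, containing $K\sep(a)$ and finitely generated over it, with the following property. Suppose that $M\succ K$, and that $f,f':C\to M\sep$ are $K\sep$-embeddings which send $a$ into $M$ and satisfy
$$\sigma f(c)=f(c')\iff\sigma f'(c)=f'(c')\qquad(\sigma\in\gal(M),\ c,c'\in C).$$
Then $M\models\varphi(f(a))\leftrightarrow\varphi(f'(a))$.
\end{lem}

\begin{proof}
Otherwise, choose a counterexample $(M_C,f_C,f'_C)$ for every $C$. Take an ultrafilter $\cald$ on the directed set of all $C$ which contains its cones. Put $M=\prod M_C/\cald$, and view $M\sep$ inside $\prod M_C\sep/\cald$. We obtain $K\sep$-embeddings $f,f'$ of $L$ in the latter field. They commute with the $\lambda_i$, so they send $K\gen a$ into $M$ and $L$ into $M\sep$.

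The homomorphisms $\sigma\mapsto f\inv\sigma f$ and $\sigma\mapsto (f')\inv\sigma f'$ from $\gal(M)$ to $\gal(K\gen a)$ agree on the automorphisms induced by families $\sigma_C\in\gal(M_C)$. These automorphisms form a subgroup with fixed field $M$, which is therefore dense. Hence the two homomorphisms are equal. By Fact \ref{pac}(3), applied to the identity of $\gal(M)$, the tuples $f(a)$ and $f'(a)$ have the same type over $K$. This contradicts {\L}o\'s's theorem.
\end{proof}

\section{Measures on sections}

In this section $K$ is again any model and $\Gamma=\gal(K)$. If $F$ is an admissible regular extension of $K$, we let $\Sigma(F)$ be the set of actions on $F\sep$ which fix $F$. These are the homomorphic sections of $\gal(F)\to\Gamma$.

\begin{defn}
A set of actions on a field $L$ has \emph{finite level} if, for some finite $C\subseteq L$, membership of $s$ in the set depends only on the family $(s(\gamma)c)_{\gamma\in\Gamma,\,c\in C}$. A subset of $\Sigma(F)$ has \emph{finite level in $\Sigma(F)$} if it is the intersection of $\Sigma(F)$ with such a set.
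\end{defn}

These sets form Boolean algebras. Put $N=\gal(FK\sep)$. A set $X$ has finite level in $\Sigma(F)$ exactly when there is an open subgroup $N_0$ of $N$, normal in $\gal(F)$, such that membership of $s$ in $X$ depends only on $s$ modulo $N_0$. We then say that $X$ has \emph{level $N_0$}.

\begin{lem}\label{level}
\begin{enumerate}
\item Let $L\supseteq K\sep$ be admissible and separably closed, $a$ a tuple in $L$, and $\varphi$ a formula over $K$. Then $\{s: s\models\varphi(a)\}$ has finite level.
\item Let $K\subseteq F\subseteq F'$ be regular extensions of admissible fields. If $X'$ has finite level in $\Sigma(F')$, then its image under restriction has finite level in $\Sigma(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that some action fixes $a$, so that $K\gen a$ is regular over $K$. Take $C$ from Lemma \ref{cont}. Suppose that $s$ and $s'$ agree on a finite set generating $C$ over $K\sep$, and that they fix $a$. Choose $\Gamma$-models for $s$ and $s'$ by Lemma \ref{embed}, and embed both elementarily over $K$ in one model $M$. The resulting $K\sep$-embeddings $C\to M\sep$ satisfy the hypothesis of Lemma \ref{cont}.

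(2) Let $N'=\gal(F'K\sep)$, and let $X'$ have level $N_0'$. The restriction $\gal(F')\to\gal(F)$ is onto and maps $N'$ onto $N$. So the image $N_0$ of $N'_0$ is open in $N$ and normal in $\gal(F)$. Suppose that $s\in\Sigma(F)$ agrees modulo $N_0$ with the restriction of some $s'\in X'$. Then $(s'\bmod N'_0,\,s)$ is a homomorphism from $\Gamma$ to
$$\gal(F')/N'_0\times_{\gal(F)/N_0}\gal(F),$$
which is a quotient of $\gal(F')$. By projectivity it lifts to $\gal(F')$. The lift lies in $X'$ and restricts to $s$.
\end{proof}

\begin{prop}\label{measure}
There is an ordered field $\rat^*$ and, for each admissible regular extension $F$ of $K$, a finitely additive $\rat^*$-valued probability measure $m_F$ on the sets of finite level in $\Sigma(F)$, such that:
\begin{enumerate}
\item $m_F(X)>0$ whenever $X\neq\emptyset$;
\item if $\alpha:F\sep\to (F')\sep$ is a $K\sep$-isomorphism with $\alpha(F)=F'$, then $m_{F'}(\alpha X\alpha\inv)=m_F(X)$.
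\end{enumerate}
\end{prop}

\begin{proof}
We first make two choices which do not depend on $F$. Let $\Phi$ be the profinite completion of the abstract free group on the set $\Gamma$, and let $\rho:\Phi\to\Gamma$ be the natural epimorphism. Choose a homomorphism $\iota:\Gamma\to\Phi$ with $\rho\iota=\mathrm{id}$. Choose also an ultrafilter $\cald$ on the set of all finite partitions of the set $\Gamma$ which contains, for each partition, the set of its refinements. Let $\rat^*$ be the ultrapower of $\rat$ by $\cald$.

A \emph{lift} is any map of sets $u:\Gamma\to\gal(F)$ such that $u(\gamma)$ extends $\gamma$ for all $\gamma$. It extends uniquely to a homomorphism $\hat u:\Phi\to\gal(F)$ lying over $\rho$, and so
$$s_u=\hat u\circ\iota\in\Sigma(F).$$
If $u$ is itself a homomorphic section, then $\hat u=u\rho$ and $s_u=u$.

For a finite partition $\calp$, identify $N^\calp$ with the group of maps $\Gamma\to N$ which are constant on each part. Given $X$ of level $N_0$, let $m_{u,\calp}(X)$ be the Haar measure of
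$$\{n\in N^\calp: s_{nu}\in X\},$$
where $nu$ is the pointwise product. Since $s_{nu}$ modulo $N_0$ depends only on $nu$ modulo $N_0$, this number is the proportion of some subset of the finite group $(N/N_0)^\calp$. Let $m_F(X)\in\rat^*$ be the class of $(m_{u,\calp}(X))_\calp$. This is a finitely additive probability measure.

It does not depend on $u$. Indeed, any other lift is $n'u$ for some map $n':\Gamma\to N$. Modulo $N_0$ this map takes finitely many values, so it is constant on the parts of all sufficiently fine $\calp$. For those $\calp$, right multiplication by $n'$ permutes $(N/N_0)^\calp$, whence $m_{n'u,\calp}(X)=m_{u,\calp}(X)$.

For (1), take $u\in X$. Then $m_{u,\calp}(X)\geq[N:N_0]^{-|\calp|}$ for every $\calp$. For (2), note that conjugation by $\alpha$ carries lifts to lifts, commutes with $u\mapsto s_u$, and preserves Haar measure.
\end{proof}

\section{Generic elements}

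Let $G$ be a group definable over $k$, which we identify with $G(\mon)$. In this section we define its generic elements and show that they have finitely many $\lambda$-types. If $k$ is perfect, they are just the elements of largest transcendence degree over $k$, and Proposition \ref{finite} reflects the fact that the Zariski closure of $G$ has finitely many components. The work is needed for imperfect $k$. Types, $\lambda$-types and specializations are over $k$ unless another base is named.

Write $a\perp_AB$ if $k\gen{Aa}$ and $k\gen{AB}$ are algebraically independent over $k\gen A$, and omit $A$ when it is empty. This relation is symmetric, monotone and transitive. By Lemma \ref{ext}, it is unchanged on passing to algebraic closures, and it has the \emph{extension property}: given $a,A,B$, there is $a'\equiv_{kA}a$ with $a'\perp_AB$.

Since $k\gen a$ is regular over $k$, we have $a\perp b$ if and only if the natural map $k\{a\}\otimes_kk\{b\}\to k\{a,b\}$ is an isomorphism. Consequently, for a fixed type $\pi$, the condition ``$a\models\pi$ and $a\perp b$'' is type-definable in $(a,b)$. Indeed, $\pi$ determines which finite tuples from $k\{a\}$ are linearly independent over $k$, and the condition says that these remain so over $k\{b\}$.

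The next definition is modelled on that of generic types in simple theories \cite{Pi}.

\begin{defn}
An element $a\in G$ is \emph{generic} if, whenever $a\perp B$ and $g,h\in G$ are definable over $kB$, we have $gah\perp B$.
\end{defn}

\begin{lem}\label{generic}
\begin{enumerate}
\item If $a$ is generic and $B,g,h$ are as above, then $a\inv$ and $gah$ are generic.
\item Generic elements exist.
\item Let $\pi$ be a generic type. Every generic element is a product $xy$ with $x\models\pi$, $y$ generic and $x\perp y$. The set of generic types is closed.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The case of $a\inv$ is clear. Put $a'=gah$. Suppose that $a'\perp B'$ and that $g',h'$ are definable over $kB'$. By extension we may assume $B'\perp_{a'}B$. Then $B'\perp aB$, so $a\perp BB'$, and hence $g'a'h'=(g'g)a(hh')\perp BB'$.

(2) For a type $\pi$ in $G$, the set
$$X_\pi=\{\tp(gah): a\models\pi,\ g,h\in G,\ a\perp(g,h)\}$$
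is closed. Any finitely many of these sets meet, as one sees by multiplying independent realizations of the types concerned. So some type $q$ lies in all of them. Suppose that $q$ is not generic. There are then $a\models q$, a finite $B$ with $a\perp B$, and $g,h$ definable over $kB$, with $a'=gah\not\perp B$.

As $q\in X_{\tp(a')}$, there are $g',h'$ with $a'\perp(g',h')$ and $b=g'a'h'\models q$. By extension we may take $(g',h')\perp a'B$. Put $B'=B\cup\{g',h'\}$. Then $a\perp B'$. On the other hand $b\not\perp B'$, since otherwise $a'\perp_{g',h'}B$ and so $a'\perp B$. Fix $r$ such that $b^{(r)}$ has smaller transcendence degree over $k\gen{B'}$ than over $k$.

Starting from $b_0\models q$, choose inductively $B_i$ and $b_{i+1}$ with
$$(b_i,B_i,b_{i+1})\equiv_k(b,B',a),\qquad B_i\perp_{b_i}B_{<i}.$$
Then $b_i\perp B_{<i}$ for all $i$. For if this holds for $i$, then $b_iB_i\perp B_{<i}$, so $b_{i+1}\perp_{B_i}B_{<i}$, while $b_{i+1}\perp B_i$. It follows that the transcendence degree of $b_i^{(r)}$ drops from $k\gen{B_{<i}}$ to $k\gen{B_{\leq i}}$.

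By Lemma \ref{ext}(2) and compactness, there is $r'$ such that $(xyz)^{(r)}$ is algebraic over $k(x^{(r')},y^{(r')},z^{(r')})$ for all $x,y,z\in G$. Now $b_i$ is a two-sided translate of $b_0$ by elements definable over $kB_{<i}$. So $b_i^{(r)}$ is algebraic over $k\gen{B_{<i}}(b_0^{(r')})$. Thus the transcendence degree of the finite tuple $b_0^{(r')}$ over $k\gen{B_{<i}}$ drops at every step, which is impossible.

(3) Given a generic $a$, choose $x\models\pi$ with $x\perp a$, and put $y=x\inv a$. Then $y$ is generic and $x\perp y$. Conversely, by (1), $xy$ is generic for all $x\models\pi$ and $y\in G$ with $x\perp y$. So the generic types form a continuous image of a compact set.
\end{proof}

\subsection*{Finiteness}

\begin{lem}\label{freeing}
Let $M$ be a small model, and let $y,z$ be finite tuples with $y\perp M$ and $z\in\acl(My)$. Let $\psi\in\tp(y,z/M)$. There are a realization $(y^*,z^*)$ of $\psi$ and a formula $\theta\in\tp(y/k)$ such that:
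\begin{enumerate}
\item $y^*\perp M$;
\item $(y,z)$ is a specialization of $(y^*,z^*)$ over $M$;
\item every realization of $\theta$ is a specialization of $y^*$ over $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{cont} over $M$ to $(y,z)$ and $\psi$. The resulting field $C$ lies in $M(y^{(r)})\sep$ for some $r$. Choose a separating transcendence basis $v$ of $k(y^{(r)})/k$ among the entries of $y^{(r)}$. Then $v$ is algebraically independent over $M$, and $C\subseteq M(v)\sep$.

Let $M_1\succ M$ be a small model containing $y$, and let $v^*$ be free over $M_1$. Extend $v\mapsto v^*$ to an $M\sep$-isomorphism $f:M(v)\sep\to M(v^*)\sep$. The restriction
$$\gal(M_1\gen{v^*})\longrightarrow\gal(M_1)\times_{\gal(M)}\gal(M(v^*))$$
is onto, because $M_1(v^*)$ is separably closed in $M_1\gen{v^*}$, and $M_1\sep$ and $M(v^*)\sep$ are linearly disjoint over $M\sep$. By projectivity, $\sigma\mapsto(\sigma,f\sigma f\inv)$ lifts to an action of $\gal(M_1)$ on $M_1\gen{v^*}\sep$. Lemma \ref{embed} now gives a model $M_2\succ M_1$ containing $v^*$ such that $f$ commutes with $\gal(M_2)$. We embed $M_2$ in $\mon$ over $M_1$, and put $(y^*,z^*)=f(y,z)$. This tuple lies in $M_2$. It satisfies $\psi$ by the choice of $C$, applied to $f$ and the inclusion. Since $y^*\in k(v^*)\sep$, (1) holds.

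For (2), apply \ref{present} with $A=M[v^*]$, $A'=M\{v^*\}$ and $w=(y^*,z^*)$. By \ref{free}, $P$ remains irreducible over $M\gen{v^*}$, and $v^*$ specializes to $v$. The conditions $(*)$ hold for $w'=(y,z)$ because $f$ is a field isomorphism.

For (3), apply \ref{present} with $A=k[v^*]$, $A'=k\{v^*\}$ and $w=y^*$. Given $y'$, let $v'$ be the subtuple of $(y')^{(r)}$ which corresponds to $v$. Let $\theta(y')$ express $(*)$ for the specialization $v^*\mapsto v'$ and $w'=y'$.
\end{proof}

\begin{lem}\label{top}
If $y$ is generic, there is $\theta\in\tp(y/k)$ all of whose realizations are specializations of $y$.
\end{lem}

\begin{proof}
For $z\in G$, let $I(z)$ be the ideal of polynomial relations over $k$ among the entries of all the $z^{(r)}$. For a fixed ideal $J$, the condition $I(z)\subseteq J$ is closed. By Lemma \ref{generic}(3), compactness and Zorn's lemma, there is a generic $z$ for which $I(z)$ is minimal among the ideals of generic elements. We may take $z\perp y$. Then $x=zy\inv$ is generic, $x\perp y$ and $x\perp z$. Choose a small model $M$ containing $x$ with $y\perp M$. Apply Lemma \ref{freeing} to the formula saying that $y\in G$ and $z=xy$. We obtain $\theta$ and a specialization
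$$h:k\{x,y^*,z^*\}\to k\{x,y,z\}.$$

As $x\perp y^*$, the element $z^*=xy^*$ is generic. By minimality, $h$ is injective on $k\{z^*\}$. Since $k\{x,z\}=k\{x\}\otimes_kk\{z\}$, it is then injective on $k\{x,z^*\}$. But $y^*=x\inv z^*$, so the domain $k\{x,y^*,z^*\}$ is algebraic over $k\{x,z^*\}$, and each of its nonzero ideals meets that subring nontrivially. So $h$ is injective. Thus $y$ and $y^*$ have the same $\lambda$-type, and $\theta$ is as required.
\end{proof}

\begin{prop}\label{finite}
There are a finite set $\calq$ of $\lambda$-types and a formula $\xi$ over $k$ such that a tuple $a$ is a generic element of $G$ if and only if its $\lambda$-type lies in $\calq$ and $\xi(a)$ holds.
\end{prop}

\begin{proof}
Let $\calq$ be the set of $\lambda$-types of generic elements, and fix a generic type $\pi$. The types of pairs $(x,y)$ with $x\models\pi$, $y$ generic and $x\perp y$ form a compact space. By Lemma \ref{generic}(3), $\calq$ is finite once we show that the $\lambda$-type of $xy$ is locally constant on this space.

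Fix such a pair, and put $z=xy$ and $A=k\{x,y,z\}$. Note that $z\perp y$. By \ref{present}, there are nonzero $d_1\in k\{x,y\}$ and $d_2\in k\{z,y\}$ such that the extensions
$$k\{x,y\}[1/d_1]\subseteq A[1/d_1],\qquad k\{z,y\}[1/d_2]\subseteq A[1/d_2]$$
are free of finite rank. Let $(x',y')$ be another such pair, with type close to that of $(x,y)$, and put $z'=x'y'$. By Lemma \ref{top}, $y'$ is a specialization of $y$. Let $\mathfrak p\subseteq k\{y\}$ be the kernel. By independence, $(x',y')$ is a specialization of $(x,y)$, with kernel $\mathfrak pk\{x,y\}$. The conditions $(*)$ are expressed by a formula true of $(x,y,z)$. So, if the types are close enough, this specialization extends to $h:A\to\mon$ with $h(z)=z'$ and $h(d_1d_2)\neq0$.

Let $\mathfrak q=\ker h$. It lies over $\mathfrak pk\{x,y\}$. By incomparability in the first extension, $\mathfrak q$ is minimal among the primes containing $\mathfrak pA$. The ideal $\mathfrak pk\{z,y\}$ is prime, with quotient $k\{z\}\otimes_kk\{y'\}$. By going down in the second extension, some prime contained in $\mathfrak q$ lies over it, and by minimality this prime is $\mathfrak q$. Hence $\mathfrak q\cap k\{z\}=0$, and $z'$ has the $\lambda$-type of $z$. So $\calq$ is finite.

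Now let $a\in G$ have $\lambda$-type in $\calq$, and take $x\models\pi$ with $x\perp a$. Then $a$ is generic if and only if $xa\perp x$. One direction is the definition, and the other follows from $a=x\inv(xa)$ and Lemma \ref{generic}(1). On the compact space of types of such pairs, $(x,a,xa)$ has finitely many $\lambda$-types, by Lemma \ref{ext}(3). Each of them defines a closed subset and decides whether $xa\perp x$. So the non-generic types in $G$ with $\lambda$-type in $\calq$ form a closed set. Let $\xi$ define a subset of $G$ separating the closed set of generic types from it.
\end{proof}

\section{Invariant measures in finite degree of imperfection}

\begin{para}{\bf Setting}.
We keep $k$, $G$, $\calq$ and $\xi$. Fix a small model $K$ which contains a generic element of $G$, and let $\Gamma=\gal(K)$.

A \emph{generic point} is a triple $(L,s,a)$, where $(L,s)$ is a $\Gamma$-field, $s$ fixes $a$, $L=K\gen a\sep$, and the type of $a$ over $K$ determined by $s$ is that of a generic element of $G$ with $a\perp K$. By Proposition \ref{finite}, the last condition says that $s\models\xi(a)$ and that the $\lambda$-type of $a$ over $K$ is the independent extension of a member of $\calq$. Generic points exist, by Lemma \ref{ext}(1) with $A=k$ and $M=K$.

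For $g\in G(K)$, let $g\cdot_sa$ be the product $ga$ computed in a $\Gamma$-model given by Lemma \ref{embed}. By Lemmas \ref{ext}(2) and \ref{generic}(1), it lies in $L$ and $(L,s,g\cdot_sa)$ is a generic point.
\end{para}

\subsection*{A field which is unchanged by translation}

\begin{prop}\label{frame}
To each generic point $(L,s,a)$ one can attach a subfield $E(s,a)$ of $L$, compatibly with isomorphisms of generic points over $K\sep$, so that:
\begin{enumerate}
\item $E(s,a)$ is stable under $s$, has separable closure $L$, and equals $K\sep\gen c$ for some finite tuple $c$;
\item $E(s,g\cdot_sa)=E(s,a)$ for all $g\in G(K)$;
\item for fixed $L$ and $a$, only finitely many fields occur as $E(s,a)$, and the set of actions $s$ giving any one of them has finite level.
\end{enumerate}
\end{prop}

\begin{proof}
A \emph{witness} for $(L,s,a)$ consists of a $\Gamma$-model $M$, with $L\subseteq M\sep$ equivariantly, and a generic $x\in G(M)$ with $x\perp Ka$. Witnesses exist, by Lemma \ref{embed} and Lemma \ref{ext}(1) with $A=k$. Given a witness, put $L_x=K\gen x\sep$. This field is linearly disjoint from $L$ over $K\sep$, and $xa$ is separably algebraic over $LL_x$.

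For a field $D$ with $K\sep\subseteq D\subseteq L$, the following are equivalent:
\begin{itemize}
\item[(a)] the kernel of the map $L\otimes_{K\sep}L_x[T]\to M\sep$ given by $T\mapsto xa$ is spanned over $L$ by elements of $D\otimes_{K\sep}L_x[T]$;
\item[(b)] $L$ and $DL_x(xa)$ are linearly disjoint over $D$;
\item[(c)] the ideal of $xa$ over $LL_x$ is generated by polynomials over $DL_x$.
\end{itemize}
For the second equivalence, use that $L$ and $DL_x$ are linearly disjoint over $D$. By (a), there is a least such field $D_x$, namely the field of definition of a subspace \cite[Chapter II, \S8]{Bou}. We define $E=E(s,a)$ to be the admissible field generated by the $D_x$, for all witnesses. This is compatible with isomorphisms.

(2) An element $x$ of $G(M)$ is a witness for $ga$ if and only if $xg$ is a witness for $a$. Moreover $L_{xg}=L_x$ and $x(ga)=(xg)a$. So the same fields $D$ arise for $a$ and for $ga$.

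(3) Fix $L$ and $a$. The field $D_x$ depends only on the $\lambda$-type $\tau$ of $(x,xa)$ over $L$. As $s$ and the witness vary, only finitely many $\tau$ occur. Indeed, the $\lambda$-type of $x$ over $L$ is the independent extension of a member of $\calq$, and Lemma \ref{ext}(3) applies to the product.

Fix one such $\tau$. Realize it by $(x,z)$, and put $F'=K\gen{a,x}$, a regular extension of $K\gen a$. An action $s$ makes $(L,s,a)$ a generic point with a witness of $\lambda$-type $\tau$ if and only if it extends to some $s'\in\Sigma(F')$ such that
$$s'\models\xi(a)\wedge\xi(x)\wedge z=x\cdot a .$$
For the forward direction, restrict the action on $M\sep$; for the converse, use Lemma \ref{embed} and Proposition \ref{finite}. By Lemma \ref{level}, the set $\Sigma_\tau$ of these $s$ has finite level in $\Sigma(K\gen a)$. As $\Sigma(K\gen a)$ consists of the actions fixing $a$, the set $\Sigma_\tau$ has finite level. Finally, $(L,s,a)$ is a generic point exactly when $\{\tau: s\in\Sigma_\tau\}$ is nonempty, and this set determines $E(s,a)$.

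(1) The group $\gal(M)$ preserves $L$ and $L_x$ and fixes $xa$. So it preserves $D_x$, and $E$ is stable under $s$. By (c), each $D_x$ lies in a finitely generated extension of $K\sep$, and so is finitely generated. There are finitely many $D_x$, hence $E=K\sep\gen c$ for a finite $c$.

By (c) again, $xa$ is separably algebraic over $EL_x$. The admissible field $(EL_x)\sep$ therefore contains $x$ and $xa$. By Lemma \ref{ext}(2) it contains $a=x\inv(xa)$, and so it contains $L$. As $L$ and $EL_x$ are linearly disjoint over $E$, the field $L$ is algebraic over $E$. The extension is separable because both fields are admissible.
\end{proof}

\subsection*{The measure on $G$}

\begin{prop}\label{special}
The group $G(k)$ is definably amenable.
\end{prop}

\begin{proof}
Let $S\subseteq G(K)$ be finite and closed under inversion. We construct an $S$-invariant probability measure on the $K$-definable subsets of $G$. This suffices. The space of finitely additive probability measures is compact, so there is then a $G(K)$-invariant one, and we restrict it to the $k$-definable sets.

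Fix a generic point $(L,s_0,a_0)$. Let $E=E(s_0,a_0)$, let $\varepsilon$ be the restriction of $s_0$ to $E$, and let $F=\fix(\varepsilon)$. Then $F$ is admissible and regular over $K$, with $FK\sep=E$ and $F\sep=L$. Put
$$N=\gal(L/E),\qquad\Lambda^+=\{\alpha\in\aut(L/K\sep):\alpha(E)=E\}.$$
For an open subgroup $U$ of $\Gamma$, let $\Lambda(U)$ be the group of those $\alpha\in\Lambda^+$ whose restriction to $E$ commutes with $\varepsilon(U)$. Then $\Lambda=\Lambda(\Gamma)$ consists of the $\alpha\in\Lambda^+$ preserving $F$, and $N$ is normal in $\Lambda$. Every $\alpha\in\Lambda^+$ lies in some $\Lambda(U)$: if $E=K\sep\gen c$, take $U$ fixing $c$ and $\alpha(c)$.

Let $Z^+$ be the set of pairs $(s,a)$ such that $(L,s,a)$ is a generic point and $E(s,a)=E$. By Proposition \ref{frame}, it carries commuting actions of $\Lambda^+$ and $G(K)$:
$$\alpha(s,a)=(\alpha s\alpha\inv,\alpha a),\qquad g(s,a)=(s,g\cdot_sa).$$
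If $(s,a)\in Z^+$, then by Proposition \ref{frame}(1),
$$E(a)=K\sep\gen a(c)\ \text{ is finite over both $E$ and $K\sep\gen a$.}\eqno(\dagger)$$

\smallskip\noindent{\bf Claim}. There is a nonempty $Z\subseteq Z^+$, stable under $\Lambda$ and $S$, such that each fibre $Z_a=\{s:(s,a)\in Z\}$ is a subset of $\Sigma(F)$ of finite level in $\Sigma(F)$, and $\cala=\{a:Z_a\neq\emptyset\}$ is a finite union of $\Lambda$-orbits.

\smallskip\noindent{\em Proof of the claim}.
Let $\cala^+$ be the projection of $Z^+$ to the second coordinate. Its members have finitely many $\lambda$-types over $K\sep$, so they lie in finitely many orbits of $\aut(L/K\sep)$. By Proposition \ref{frame}(3), the same is true of the pairs $(a,E)$ with $a\in\cala^+$. Hence $\cala^+$ is a finite union of $\Lambda^+$-orbits. Choose representatives $a_0,\ldots,a_n$, beginning with our $a_0$.

For $a\in\cala^+$, the set
$$S(a)=\{g\cdot_sa: g\in S,\ (s,a)\in Z^+\}\subseteq\cala^+$$
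is finite by Lemma \ref{ext}(3), and $S(\alpha a)=\alpha S(a)$ for $\alpha\in\Lambda^+$. Choose $U$ so small that $\cala'=\bigcup_j\Lambda(U)a_j$ contains $S(a_0),\ldots,S(a_n)$. Then $S(a)\subseteq\cala'$ for all $a\in\cala'$. Put
$$Z=\{(s,a)\in Z^+: s\in\Sigma(F),\ a\in\cala'\}.$$
This set contains $(s_0,a_0)$ and is stable under $\Lambda$ and $S$. Its fibres have finite level in $\Sigma(F)$ by Proposition \ref{frame}(3).

It remains to count orbits. Fix $j$, and consider those $\alpha\in\Lambda(U)$ with $(s,\alpha a_j)\in Z$ for some $s$. The action $\varepsilon_\alpha=\alpha\inv\varepsilon\alpha$ on $E$ determines the coset $\Lambda\alpha$, so it is enough to see that finitely many $\varepsilon_\alpha$ occur. For $\gamma\in\Gamma$, the map $\varepsilon_\alpha(\gamma)$ is the restriction of $\alpha\inv s(\gamma)\alpha$. This automorphism extends $\gamma$ and fixes $a_j$, so it is prescribed on $K\sep\gen{a_j}$. By $(\dagger)$, there are finitely many possibilities for $\varepsilon_\alpha(\gamma)$. Finally, $\varepsilon_\alpha$ agrees with $\varepsilon$ on $U$, so it is determined by its values at finitely many coset representatives. This proves the claim.

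\smallskip
For a subgroup $H\leq\Lambda$ commensurable with $N$, put
$$\vol(H)=\frac{[H:H\cap N]}{[N:H\cap N]}.$$
We have $\vol(H)=[H:H']\,\vol(H')$ when $H'\leq H$ has finite index. Since $N$ is normal, $\vol$ is invariant under conjugation in $\Lambda$. For $a\in\cala$, the stabilizer $\Lambda_a$ lies between $\gal(L/E(a))$ and $\gal(L/K\sep\gen a)$, so it is commensurable with $N$ by $(\dagger)$.

For a $K$-definable $X\subseteq G$, let $X_a=\{s\in Z_a: s\models a\in X\}$. This has finite level in $\Sigma(F)$ by Lemma \ref{level}(1). Define
$$\nu(X)=\sum_{a\in\Lambda\backslash\cala}\frac{m_F(X_a)}{\vol(\Lambda_a)}\ \in\rat^*.$$
The sum is finite by the claim, and does not depend on the representatives by Proposition \ref{measure}(2). The function $\nu$ is non-negative and finitely additive, and $\nu(G)>0$ by Proposition \ref{measure}(1).

We prove invariance by the double counting known as the mass transport principle (see \cite{BLPS}). Fix $g\in S$, and for $a,b\in\cala$ put
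$$W(a,b)=\{s\in X_a: g\cdot_sa=b\},\qquad w(a,b)=m_F(W(a,b)).$$
These sets have finite level in $\Sigma(F)$, and $w(\alpha a,\alpha b)=w(a,b)$ for $\alpha\in\Lambda$. If $W(a,b)$ is nonempty, then $b\in S(a)$ and $a\in S(b)$. For fixed $a$, the nonempty $W(a,b)$ form a finite partition of $X_a$. For fixed $b$, they form a finite partition of $(gX)_b$, because $Z$ is stable under $g$ and $g\inv$. The $\Lambda_a$-orbit of $b$ has $\vol(\Lambda_a)/\vol(\Lambda_a\cap\Lambda_b)$ elements, and symmetrically. Therefore
\begin{align*}
\nu(X)=\sum_{a\in\Lambda\backslash\cala}\ \sum_{b\in\cala}\frac{w(a,b)}{\vol(\Lambda_a)}
&=\sum_{(a,b)\in\Lambda\backslash\cala^2}\frac{w(a,b)}{\vol(\Lambda_a\cap\Lambda_b)}\\
&=\sum_{b\in\Lambda\backslash\cala}\ \sum_{a\in\cala}\frac{w(a,b)}{\vol(\Lambda_b)}=\nu(gX),
\end{align*}
where each sum has finitely many nonzero terms. The standard part of $\nu(X)/\nu(G)$ is the required $S$-invariant probability measure.
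\end{proof}

\section{Arbitrary PAC fields}\label{general}

We now drop the assumption on the degree of imperfection of $k$. The next lemma reduces the remaining case to the one already treated.

\begin{lem}\label{infinite}
Let $k$ be a PAC field of infinite degree of imperfection. There are PAC fields $k_i\supseteq k$ of finite degree of imperfection, and an ultrafilter $\cald$, such that the diagonal embedding $k\to\prod k_i/\cald$ is elementary.
\end{lem}

\begin{proof}
Let $B$ be a $p$-basis of $k$. For a finite subset $i$ of $B$, let $k_i$ be obtained from $k$ by adjoining all $p$-power roots of the elements of $B\setminus i$. It has $p$-basis $i$, and is PAC by Fact \ref{pac}(2). Let $\cald$ contain $\{i: b\in i\}$ for each $b\in B$, and put $k'=\prod k_i/\cald$. The set $B$ is $p$-independent in $k'$. So $k'$ is separable over $k$ and has infinite degree of imperfection.

Each $k_i/k$ is purely inseparable. Hence separable irreducible polynomials over $k$ remain irreducible over $k_i$, and every finite separable extension of $k_i$ is generated by a root of one of them. For each degree, these are first-order properties of the pair $(k_i,k)$. They pass to the pair $(k',k^\cald)$, where $k^\cald$ is the ultrapower. So $\gal(k')\to\gal(k^\cald)$ is an isomorphism, and $k'\equiv_kk^\cald$ by Fact \ref{pac}(3).
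\end{proof}

\begin{thm}\label{varieties}
Let $k$ be a PAC field. One can attach to each absolutely irreducible affine variety $V$ over $k$ a finitely additive probability measure $\mu_V$ on the definable subsets of $V(k)$, in such a way that proper subvarieties have measure zero and birational maps over $k$ preserve the measures.
\end{thm}

\begin{proof}
Suppose first that the degree of imperfection is finite. Take a separating transcendence basis $v$ of $k(V)/k$, and form $k\gen v$ with $v$ free. By \ref{free},
$$F_V=k\gen v\otimes_{k(v)}k(V)$$
is an admissible field, regular over $k$. By \ref{present}, it is the fraction field of the $\lambda$-closed ring generated by $k(V)$, namely $k\{v\}\otimes_{k[v]}k(V)$. Every $k$-embedding of $k(V)$ in an admissible field extends uniquely to a homomorphism on this ring. So any $k$-isomorphism $k(V)\to k(W)$ extends to an isomorphism $F_V\to F_W$.

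Let $a\in V(F_V)$ be the tuple of coordinate functions, and apply Proposition \ref{measure} with $K=k$. Define $\mu_V(X)$ to be the standard part of
$$m_{F_V}(\{s\in\Sigma(F_V): s\models a\in X\}).$$
Proper subvarieties do not contain $a$, and birational invariance follows from Proposition \ref{measure}(2).

If the degree of imperfection is infinite, take $k_i$ and $\cald$ from Lemma \ref{infinite}. Give each formula over $k$ the limit along $\cald$ of its measures in the $V(k_i)$.
\end{proof}

\begin{thm}\label{main}
Let $k$ be a PAC field and $G$ a group definable in $k$. Then $G$ is definably amenable. The measure may be taken invariant under both left and right translations.
\end{thm}

\begin{proof}
In finite degree of imperfection, the first assertion is Proposition \ref{special}. Otherwise take $k_i$ and $\cald$ from Lemma \ref{infinite}. For $\cald$-almost all $i$, the formulas defining $G$ define a group $G(k_i)$, which has a left invariant measure $\mu_i$. For a formula $\varphi$ over $k$ defining a subset of $G$, put $\mu(\varphi)=\lim_\cald\mu_i(\varphi)$. Every sentence over $k$ which is true in $k$ holds in almost all $k_i$. So $\mu$ is well defined, finitely additive and left invariant.

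For the second assertion, take a left invariant measure on $G\times G$ and push it forward along $(g,h)\mapsto gh\inv$.
\end{proof}

\subsection*{Concluding Remarks and Questions}

(1) Theorem \ref{main} fails for interpretable groups, by the observation from \cite{ChRa2} recalled in the introduction. For example, $\mathrm{SL}_2(\mathbb R)$ is not definably amenable in the real field \cite[Section 5]{HPP}. The real field is interpretable in a graph, and hence in a perfect PAC field \cite[Chapter 28]{FJ}. Definable amenability passes to quotients, so the theorem shows that the resulting interpretable group is not the image of any definable group under a definable homomorphism.

(2) The measures $\mu_V$ are built from the choices of $\iota$ and $\cald$ in Proposition \ref{measure}. We do not claim that they agree with those of \cite{ChRa2} when both are defined. For which perfect bounded PAC fields can the choices be made so that they do?

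(3) Proposition \ref{frame} let us avoid describing the definable groups. Does every group definable in a perfect PAC field have a definable subgroup of finite index which maps definably, with finite kernel, into an algebraic group?

\end{document}
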